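\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Sch\"on Varieties of Maximum Likelihood Degree One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify, in every dimension, the sch\"on varieties of maximum likelihood
degree one. We prove that they are exactly the complements of series-parallel
hyperplane arrangements, and we describe their isomorphism classes by means of
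forests. This also classifies the open varieties of Euler characteristic $\pm1$
whose logarithmic cotangent bundle is globally generated.
\end{abstract}

\section{Introduction}

This paper is concerned with varieties on which maximum likelihood estimation
has a rational solution. Let $X$ be a smooth, irreducible, closed subvariety of
dimension $d$ of the torus $(\C^*)^n$. For general $u\in\C^n$, the function
$z_1^{u_1}\cdots z_n^{u_n}$ has finitely many critical points on $X$. Their
number is the \emph{maximum likelihood degree}, or ML degree, of $X$, and it
equals the signed Euler characteristic $(-1)^d\chi(X)$ \cite{FK,Huh13}. The
variety is \emph{sch\"on}, in the sense of Tevelev \cite{Tev}, if it has a
compactification inside a toric variety which is transversal to the torus
orbits. Complements of essential hyperplane arrangements are sch\"on, and so are
complete intersections which are nondegenerate for their Newton polytopes.

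Building on work of Kapranov \cite{Kap}, Huh \cite{Huh14} showed that the
varieties of ML degree one are those which admit a Horn uniformization. Duarte,
Marigliano, and Sturmfels \cite{DMS} gave the corresponding description of
statistical models. Every configuration of integer vectors with sum zero defines
a Horn uniformization, and the resulting variety is usually singular. These
results therefore leave open the problem of finding the nonsingular varieties of
ML degree one. The answer is known in special families. For the complement of an
arrangement the ML degree is the beta invariant of its matroid \cite{OT}, and
Brylawski \cite{Bry} proved that this invariant is one exactly for
series-parallel networks. For a nondegenerate hypersurface it is the normalized
volume of the Newton polytope \cite{Kou}, so that only unimodular simplices
occur. Generic sparse systems with a single solution were classified by Esterov
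and Gusev \cite{EG}.

We solve this problem for sch\"on varieties of arbitrary dimension and
codimension. Theorem~\ref{main} states that a sch\"on variety of ML degree one
is isomorphic to the complement of a series-parallel arrangement, and gives a
bijection between the isomorphism classes and certain forests. In particular,
there are finitely many in each dimension. Corollary~\ref{gg} draws the same
conclusion for any normal crossings pair whose logarithmic cotangent bundle is
globally generated and has top Chern number one.

The proof begins with the vector configuration $B$ of the Horn uniformization.
Decompositions of such a configuration into parts with sum zero were used by
Curran and Cattani \cite{CC} to detect dual defect toric varieties. The fact
that they compute the dimension of the image of the Horn map follows from work
of Furukawa and Ito \cite{FI} and of Cattani and Dickenstein \cite{CD}, and has
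been proved combinatorially by Selyanin \cite{Sel}. In Theorem~\ref{exist} we
show that, for a sch\"on variety, all the parts are circuits. It follows that
$X$ contains a product of higher-dimensional pairs of pants as a dense open set.
In Theorem~\ref{arboreal} we determine the divisors in the complement of this
product. The induction alternates two operations on $B$ taken from \cite{CC}:
the removal of a splitting line and the projection along a vector.

We do not classify the smooth varieties of ML degree one which are degenerate at
infinity. At the end of \S5, after listing the sch\"on varieties of dimension at
most four, we show by an example that such varieties need not be complements of
arrangements.

\section{Preliminaries}

We first fix our conventions. Varieties are complex and irreducible. A
\emph{good compactification} of a smooth variety $X$ is a smooth complete
variety $\bar X\supset X$ such that $D=\bar X\setminus X$ is a divisor with
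simple normal crossings. We write $d=\dim X$ and $e(X)=(-1)^d\chi(X)$.

Let $M$ be a lattice with a homomorphism $m\mapsto z^m$ to the group of units
$\OO(X)^*$. It need not be injective. Put $N=\operatorname{Hom}(M,\Z)$,
$M_\C=M\otimes\C$, and $T=\operatorname{Hom}(M,\C^*)$, so that we have a
morphism $z\colon X\to T$. The group $\OO(X)^*/\C^*$ is itself a lattice. When
$M$ is a lifting of it to $\OO(X)^*$, we call $M$ the \emph{full} lattice of
units.

\begin{defn}
The smooth variety $X$ is \emph{sch\"on} with respect to $M$ if, for some good
compactification, the forms $\dlog z^m$, $m\in M$, generate the bundle
$\Omega^1_{\bar X}(\log D)$.
\end{defn}

Sch\"on subvarieties of a torus in the sense of \cite{Tev} have this property
(see \cite{Hac,Huh13}), and it is the only one we shall use. It is convenient
not to require that $z$ be an embedding. If $X$ is sch\"on with respect to some
$M$, then it is sch\"on with respect to the full lattice of units.

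\begin{lem}\label{finite}
If $X$ is sch\"on, then $z\colon X\to T$ is finite and unramified. In
particular, $X$ is affine.
\end{lem}

\begin{proof}
The map is unramified by definition. Each component $D_j$ of $D$ gives a vector
$\rho_j\in N$, with $\langle m,\rho_j\rangle=\ord_{D_j}z^m$. Taking residues, we
see that the vectors $\rho_j$ of the components through a point of $D$ are
linearly independent. Hence some $z^m$ extends regularly to that point and
vanishes there. Thus $z$ is proper, and therefore finite.
\end{proof}

For a sch\"on variety, let
\[
\KK=\{(x,u)\in\bar X\times M_\C:\ \dlog z^u \text{ vanishes at } x
\text{ as a section of }\Omega^1_{\bar X}(\log D)\}.
\]
This is a vector bundle over $\bar X$, with fibers $\KK_x\subset M_\C$ of
codimension $d$. The projection $\pi\colon\KK\to M_\C$ is proper. The
logarithmic Gauss--Bonnet formula and generic smoothness give the following
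result; see \cite{Huh13}.

\begin{thm}\label{degree}
The top Chern number of $\Omega^1_{\bar X}(\log D)$ is $e(X)$. If $X$ is
sch\"on, then $\pi$ has degree $e(X)$. For general $u$ the section $\dlog z^u$
has $e(X)$ zeros, all simple, and they lie in any prescribed dense open subset
of $X$.
\end{thm}

Given a finite set $J$ with at least three elements, the \emph{pair of pants}
$\Pi(J)$ is the set of points $[y_c]_{c\in J}$ of projective space with
$\sum y_c=0$ and all $y_c\neq0$. We shall work with products
\[
Y=\Pi(I_1)\times\cdots\times\Pi(I_s),\qquad I=I_1\sqcup\cdots\sqcup I_s ,
\]
and call the sets $I_i$ \emph{blocks}. Allowing coordinates to vanish gives a
good compactification $\bar Y$, a product of projective spaces. A subset
$F\subset I$ is a \emph{face} if $|I_i\setminus F|\geq2$ for all $i$. The strata
of $\bar Y$ are the sets $Y_F$, for $F$ a face, on which exactly the coordinates
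indexed by $F$ vanish.

The units of $Y$ are the constant multiples of the Laurent monomials having
degree zero in each block. Let $V_i\subset\C^{I_i}$ be the space of vectors with
sum zero. The map $a\mapsto\sum a_c\dlog y_c$ identifies the fiber of the
logarithmic cotangent bundle at $y\in\bar Y$ with
\begin{equation}\label{fiber}
\bigoplus_{i=1}^s\ V_i\big/\C\cdot(y_c)_{c\in I_i}.
\end{equation}

\begin{defn}
A \emph{presentation} of a sch\"on variety $X$ is a birational map
$Y\dashrightarrow X$ from a product of pairs of pants, under which every $z^m$
becomes a unit of $Y$.
\end{defn}

A presentation is a morphism, because $Y$ is normal and $X$ is finite over $T$.
It determines vectors $b_c\in N$, $c\in I$, with sum zero in each block, such
that $z^m$ is a constant multiple of $\prod y_c^{\langle m,b_c\rangle}$. Write
$\one_S$ for the indicator vector of $S\subset I$, and set
\[
R=\Big\{r\in\C^I:\sum_c r_cb_c=0\Big\}\Big/\langle\one_{I_1},\dots,\one_{I_s}\rangle,
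\qquad
R_y=\Big\{r\in R:\sum_{c\in I_i}r_cy_c=0\ \text{ for all } i\Big\}.
\]
The space $R_y$ is dual to the cokernel of the map from $M_\C$ to
(\ref{fiber}). Thus
\begin{equation}\label{rank}
\text{the forms }\dlog z^m\text{ span a space of dimension }d-\dim R_y
\text{ at }y\in\bar Y .
\end{equation}
For a face $F$ we denote by $\delta(F)$ the dimension of $R_y$ at a general
point $y\in Y_F$.

Finally, we recall the theorem of Lov\'asz on Dilworth truncations \cite{Lov}.

\begin{thm}\label{lovasz}
Let $L_1,\dots,L_t$ be nonzero subspaces of a finite-dimensional complex vector
space, and let $u$ be a general linear form. Then
\[
\dim\sum_{i=1}^t(L_i\cap\ker u)\ =\ \min_{\mathcal P}\ \sum_{P\in\mathcal P}
\Big(\dim\sum_{i\in P}L_i-1\Big),
\]
where $\mathcal P$ runs over the partitions of $\{1,\dots,t\}$.
\end{thm}

\section{Horn Maps and Splitting Lines}

Throughout this section $X$ is sch\"on and $e(X)=1$. We will show that $X$ has a
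presentation and that every presentation is an open immersion. By
Theorem~\ref{degree}, $\pi$ is a proper birational morphism. It is therefore an
isomorphism over an open set $U\subset M_\C$ whose complement has codimension at
least two. Composing its inverse with $\KK\to\bar X$ we obtain a morphism
$\psi\colon U\to\bar X$, which sends $u$ to the zero of $\dlog z^u$.

Formula (\ref{horn}) below is the Horn uniformization of \cite{Kap,Huh14}. We
include a proof because we need the additional information on the boundary.

\begin{prop}\label{hornprop}
There is a finite set $B\subset N$ of nonzero, pairwise nonproportional vectors
with sum zero such that, for all $m\in M$,
\begin{equation}\label{horn}
z^m(\psi(u))=\mathrm{const}\cdot\prod_{b\in B}\langle u,b\rangle^{\langle m,b\rangle}.
\end{equation}
Moreover, if $H\subset M_\C$ is the union of the hyperplanes $b^\perp$, then:
\begin{enumerate}
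\item each $b\in B$ is the vector of a component $D_b$ of $D$, and $\pi$ maps
$\KK|_{D_b}$ birationally onto $b^\perp$;
\item the forms $\omega_m=\psi^*\dlog z^m$ span a subbundle of rank $d$ of
$\Omega^1_U(\log H)$.
\end{enumerate}
\end{prop}

\begin{proof}
A logarithmic form which vanishes at a point of $D_j$ has residue zero along
$D_j$. Hence $\pi$ maps the divisor $\KK|_{D_j}$ into the hyperplane
$\rho_j^\perp$. Let $B$ consist of those $\rho_j$ for which this map is
surjective. Every prime divisor of $M_\C$ is dominated by exactly one prime
divisor of $\KK$, and birationally so. This proves (1) and shows that the
vectors in $B$ are pairwise nonproportional.

The divisor of $z^m$ on $\KK$ is $\sum_j\langle m,\rho_j\rangle\KK|_{D_j}$.
Pushing it forward gives (\ref{horn}). The left side of (\ref{horn}) is
homogeneous of degree zero, so $B$ has sum zero. Finally, $U$ is identified with
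an open subset of the vector bundle $\KK$, and $H\cap U$ with the preimage of
$D$. Thus $\psi^*\Omega^1_{\bar X}(\log D)$ is a subbundle of
$\Omega^1_U(\log H)$, which is (2).
\end{proof}

\begin{thm}\label{exist}
Every sch\"on variety $X$ with $e(X)=1$ has a presentation.
\end{thm}

\begin{proof}
We first find a partition $B=B_1\sqcup\cdots\sqcup B_s$ into parts with sum zero
such that
\begin{equation}\label{cost}
k_1+\cdots+k_s=d,\qquad k_i:=\operatorname{rank}(B_i)-1 .
\end{equation}
This is a case of the decomposition theorem of \cite{FI,CD,Sel}, but it is quick
to deduce it from Theorem~\ref{lovasz}. Let $u$ be general and $x=\psi(u)$.
Group together the vectors of $B$ whose restrictions to $\KK_x$ are
proportional. The resulting partition is the same for all general $u$. Since the
right side of (\ref{horn}) is constant on $\KK_x$, unique factorization shows
that each group has sum zero. Let $L_1,\dots,L_t$ be the spans of the groups,
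and let $W$ be the space of $v\in M_\C$ whose restriction to each $L_i$ is a
multiple of that of $u$. Then $\KK_x\subset W$. On the other hand, (\ref{horn})
is constant on a dense subset of $W$, and the general fibers of $z\circ\psi$
have codimension $d$. Hence $W=\KK_x$. Its annihilator $\sum(L_i\cap\ker u)$
therefore has dimension $d$. By Theorem~\ref{lovasz}, we obtain (\ref{cost})
after merging some of the groups.

Each $k_i$ is positive, since the vectors of $B$ are nonzero and pairwise
nonproportional, and $|B_i|\geq k_i+2$. We claim that equality holds. Let $L_i$
now denote the span of $B_i$. Put $Q_i=\PP(L_i^*)$, let $H_i\subset Q_i$ be the
union of the hyperplanes defined by $B_i$, and let $Q_i^\circ$ be the complement
of the singular locus of $H_i$. On $Q_i^\circ$ we have a map of vector bundles
\[
L_i^*\otimes\OO\longrightarrow\Omega^1(\log H_i),\qquad
v\longmapsto\sum_{b\in B_i}\langle v,b\rangle\dlog\langle\,\cdot\,,b\rangle .
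\]
It kills the tautological subbundle $\OO(-1)$, because $B_i$ has sum zero. The
determinant of the induced map between bundles of rank $k_i$ is a section of
$\OO(|B_i|-k_i-2)$.

If $|B_i|>k_i+2$, this section vanishes on a hypersurface of $Q_i$. Let $u$ be a
general point of a component of its preimage in $M_\C$. Then $u\in U$, and $u$
projects into $Q_j^\circ$ for every $j$, since these conditions fail only in
codimension two. The form $\omega_m$ is the sum over $j$ of the pullbacks of the
above forms on $Q_j^\circ$. So at $u$ the forms $\omega_m$ span a space of
dimension at most $k_1+\cdots+k_s-1=d-1$. This contradicts
Proposition~\ref{hornprop}(2), and the claim follows.

The coordinates $y_b=\langle u,b\rangle$ now identify $Q_i\setminus H_i$ with
$\Pi(B_i)$. Let $Y$ be the product of these pairs of pants and
$q\colon M_\C\dashrightarrow Y$ the projection. By (\ref{horn}), $z\circ\psi$ is
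the composition of $q$ with a monomial map $Y\to T$. As $\dim Y=d$, the map $q$
is dominant and $\C(Y)$ is a finite extension of the function field of $z(X)$.
So is $\C(X)$. Both $\C(X)$ and $\C(Y)$ are algebraically closed in $\C(M_\C)$,
because the general fibers of $\psi$ and $q$ are open subsets of linear spaces.
Hence $\C(X)=\C(Y)$.
\end{proof}

\begin{prop}\label{open}
Let $Y\to X$ be any presentation. Then all $b_c$ are nonzero, and $\psi$ is
given by $y_c=\langle u,b_c\rangle$. The map $Y\to X$ is an open immersion, and
$R_y=0$ for every $y\in Y$.
\end{prop}

\begin{proof}
For general $u$, the zero of $\dlog z^u$ is simple and lies in the open set over
which $Y\to X$ is an isomorphism. By (\ref{fiber}), the form vanishes at
$y\in Y$ exactly when there are scalars $\lambda_i$ with
\begin{equation}\label{crit}
\langle u,b_c\rangle=\lambda_i\,y_c\qquad(c\in I_i,\ i=1,\dots,s).
\end{equation}
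If some $\lambda_i$ were zero, the zero would not be isolated. This proves the
first two assertions.

The space $R_y$ is the kernel of a map $R\to\C^s$ whose $i$-th row is linear in
the coordinates of the $i$-th block. This map is injective for general $y$, by
(\ref{rank}). By (\ref{crit}), its rows then satisfy a linear relation with
coefficients $\lambda_i$, all nonzero. So for each $i$ there is a nonzero
maximal minor which does not involve the $i$-th block. The maximal minors
therefore have no common factor, and $R_y=0$ outside a subset of codimension two
in $Y$. Outside this subset $Y\to X$ is \'etale. As its Jacobian determinant
cannot vanish only in codimension two, it is \'etale everywhere. An \'etale
birational morphism is an open immersion. Finally, $Y\to T$ is then unramified,
so $R_y=0$ on all of $Y$.
\end{proof}

Comparing Proposition~\ref{open} with (\ref{horn}), we see that $B$ is obtained
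from the vectors $b_c$ by adding up those on each line and discarding the sums
which vanish. As in \cite{CC}, a line whose vectors add up to zero is called
\emph{splitting}.

\begin{thm}\label{lines}
Suppose that a line $\Lambda$ contains $b_c$ for exactly $t\geq2$ indices $c$ of
a presentation. Then $t=2$, the two indices lie in different blocks, and
$\Lambda$ is splitting.
\end{thm}

\begin{proof}
Let $S$ be the set of these indices. Since $\psi$ is dominant, two vectors in
the same block are not proportional. So $S$ meets each block at most once. Let
$u$ be a general point of $\Lambda^\perp$. The point $y\in\bar Y$ with
$y_c=\langle u,b_c\rangle$ lies in $Y_S$. The relations supported on $S$ form a
subspace of $R_y$ of dimension $t-1$. By (\ref{rank}), the forms $\omega_m$ span
a space of dimension at most $d-t+1$ in the fiber of
$\Omega^1(\log\Lambda^\perp)$ at $u$.

If $\Lambda$ were not splitting, $\Lambda^\perp$ would be a component of $H$,
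and this would contradict Proposition~\ref{hornprop}(2). Hence $\Lambda$ is
splitting and $u\notin H$. The forms $\omega_m$ then span a space of dimension
$d$ in the fiber of $\Omega^1$ at $u$. The map from this fiber to that of
$\Omega^1(\log\Lambda^\perp)$ has a one-dimensional kernel. Therefore
$d-1\leq d-t+1$, and $t=2$.
\end{proof}

\begin{defn}
A presentation is \emph{irreducible} if no two of its vectors $b_c$ are
proportional. In that case they are exactly the elements of $B$.
\end{defn}

\section{Restriction to the Boundary}

The goal of this section is to describe the divisors of $X$ which lie outside a
presentation. We start with a general criterion.

Let $w\in\Z_{\geq0}^I$ be a nonzero vector whose support $S$ is a face. Let
$\nu_w$ be the monomial valuation of $\C(Y)$, centered at the generic point of
$Y_S$, which gives weight $w_c$ to a local equation of $\{y_c=0\}$. We call $w$
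\emph{divisorial} if it is primitive, $\sum w_cb_c=0$, and $\delta(S)=1$.

\begin{lem}\label{divisors}
Let $X$ be sch\"on and let $Y\to X$ be a presentation which is an open
immersion. The valuations $\ord_E$ of the prime divisors $E\subset X\setminus Y$
are exactly the valuations $\nu_w$ with $w$ divisorial.
\end{lem}

\begin{proof}
For a face $S$, let $Y^S$ be the subvariety of $\prod_i(\C^*)^{I_i}/\C^*$
defined by the equations $\sum_{c\in I_i\setminus S}y_c=0$. It is a torus bundle
over $Y_S$ and has dimension $d$. If $w$ has support $S$, the initial forms for
$\nu_w$ are rational functions on $Y^S$. The monomials which express the $z^m$
on $Y$ also define a map $\varphi\colon Y^S\to T$. The cotangent spaces of $Y^S$
are the spaces (\ref{fiber}) at the points of $Y_S$. Thus, by (\ref{rank}), the
image of $\varphi$ has dimension $d-\delta(S)$.

Let $w$ be divisorial. Then $\nu_w(z^m)=0$ for all $m$. By Lemma~\ref{finite},
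$\nu_w$ has a center on $X$, whose image in $T$ is the closure of
$\varphi(Y^S)$. The center is therefore a prime divisor $E$, and it does not
meet $Y$ because $w\neq0$. Since $X$ is smooth and $w$ is primitive,
$\nu_w=\ord_E$.

Conversely, let $E\subset X\setminus Y$ be a prime divisor with uniformizer
$\tau$. Write $y_c=\tau^{w_c}\bar y_c$ with $\ord_E\bar y_c=0$, scaling the
coordinates so that the minimum of $w$ on each block is zero. Then $w\neq0$ and
$\sum w_cb_c=0$. Restricting the equations of $Y$ to $E$, we see that the
support $S$ of $w$ is a face and that $\bar y$ defines a rational map
$E\dashrightarrow Y^S$. Its composition with $\varphi$ is $z|_E$, whose image
has dimension $d-1$. The one-parameter group $t^w$ acts on $Y^S$ with
one-dimensional orbits, on which $\varphi$ is constant. It follows that
$\delta(S)=1$ and that $(t,x)\mapsto t^w\bar y(x)$ is a dominant map
$\C^*\times E\dashrightarrow Y^S$. So no nonzero initial form for $\nu_w$
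vanishes on the image of this map, which means that $\ord_E=\nu_w$. In
particular $w$ is primitive.
\end{proof}

For the rest of the section $X$ is sch\"on and $e(X)=1$.

\begin{defn}
The \emph{nodes} of a presentation are the supports of its divisorial vectors.
Its \emph{incidence graph} has the blocks and the nodes as vertices, a block
being joined to the nodes it meets. The presentation is \emph{arboreal} if every
divisorial vector is the indicator vector of a set meeting each block at most
once, the nodes are pairwise disjoint, and the incidence graph is a forest.
\end{defn}

Every node has at least two elements, because the vectors $b_c$ are nonzero. In
an irreducible presentation it has at least three.

\begin{lem}\label{nojump}
Let $S$ be a node of an arboreal presentation, and let $c\notin S$ be such that
$F=S\cup\{c\}$ is a face. Then $\delta(F)=1$.
\end{lem}

\begin{proof}
We first check that $\delta(F)$ is unchanged when $M$ is replaced by the full
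lattice of units. Let $A$ be the valuation ring of $\nu_{\one_F}$. The
$A$-module of rational forms generated by the $\dlog z^m$ is the pullback of
$\Omega^1_{\bar X}(\log D)$, so it contains $\dlog f$ for every unit $f$ of $X$.
It lies in the free $A$-module pulled back from the logarithmic cotangent bundle
of $\bar Y$. By (\ref{rank}), its image modulo the maximal ideal has dimension
$d-\delta(F)$. This proves the assertion.

The units of $X$ are the units of $Y$ having order zero along each divisor in
$X\setminus Y$. So, for the full lattice, $R$ is spanned by the vectors
$\one_{S'}$, where $S'$ runs over the nodes. Let $y\in Y_F$. Clearly $\one_S$ is
a nonzero element of $R_y$. Suppose that $\sum a_{S'}\one_{S'}\in R_y$. Consider
the subgraph of the incidence graph formed by the nodes $S'\neq S$ with
$a_{S'}\neq0$, each joined to the blocks which meet $S'\setminus F$. By the
equations defining $R_y$, every block in this subgraph has degree at least two.
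Every node in it has degree at least two, except possibly the node containing
$c$, which has degree at least one. A nonempty forest without isolated vertices
has two leaves, so the subgraph is empty. Hence $R_y=\C\cdot\one_S$.
\end{proof}

The next lemma removes a splitting line.

\begin{lem}\label{fuse}
Let $Y\to X$ be a presentation with $b_c+b_{c'}=0$, where $c\in I_i$,
$c'\in I_j$, and $i\neq j$. Then $\{c,c'\}$ is a node, and there is a
presentation $Y'\to X$ in which $I_i$ and $I_j$ are replaced by the single block
$J=(I_i\cup I_j)\setminus\{c,c'\}$. If $Y'$ is arboreal, so is $Y$.
\end{lem}

\begin{proof}
Put $x_g=y_g/y_c$ for $g\in I_i\setminus\{c\}$, and $x_g=-y_g/y_{c'}$ for
$g\in I_j\setminus\{c'\}$. These formulas identify $\Pi(I_i)\times\Pi(I_j)$ with
the complement in $\Pi(J)$ of the prime divisor
\[
\sigma:=\sum_{g\in I_i\setminus\{c\}}x_g=0 .
\]
Since $b_c+b_{c'}=0$, each $z^m$ is a constant times a monomial of degree zero
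in the new coordinates. This gives $Y'$, and $Y\subset Y'\subset X$ by
Proposition~\ref{open}. The divisorial vector of $\{\sigma=0\}$ with respect to
$Y$ is $\one_{\{c,c'\}}$.

Suppose that $Y'$ is arboreal, and let $S$ be one of its nodes. It contains at
most one element of $J$, while $J\cap I_i$ and $J\cap I_j$ each have at least
two. Hence $\sigma$ does not vanish identically on $Y'_S$, and the corresponding
divisor has the same vector $\one_S$ with respect to $Y$. So the incidence graph
of $Y$ is obtained from that of $Y'$ by separating $J$ into two vertices and
connecting them through the node $\{c,c'\}$. It is again a forest.
\end{proof}

We are now ready for the main result of this section.

\begin{thm}\label{arboreal}
Every presentation of a sch\"on variety $X$ with $e(X)=1$ is arboreal.
\end{thm}

\begin{proof}
We use induction on $d$ and, for fixed $d$, on the number of blocks. There is
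nothing to prove if $d=0$. By Theorem~\ref{lines} and Lemma~\ref{fuse}, we may
assume that the presentation is irreducible.

For $c\in I$, let $D_c$ be the boundary component attached to $b_c\in B$ by
Proposition~\ref{hornprop}. Let $X_c$ be the complement in $D_c$ of the other
components of $D$, and let $M_c=M\cap b_c^\perp$. The residue sequence shows
that $X_c$ is sch\"on with respect to $M_c$ and that its kernel bundle is
$\KK|_{D_c}$. Hence $e(X_c)=1$, by Proposition~\ref{hornprop}(1).

A general point of $b_c^\perp$ is mapped by $y_g=\langle u,b_g\rangle$ into the
stratum $Y_c:=Y_{\{c\}}$. The functions $z^m$, $m\in M_c$, factor through this
map and have transcendence degree $d-1$ on $D_c$. So the center of $\ord_{D_c}$
on $\bar Y$ is the whole divisor $\{y_c=0\}$, and $\C(Y_c)=\C(X_c)$. The stratum
$Y_c$ is a product of pairs of pants: one deletes $c$ from its block, and omits
that block if only two elements remain. Thus $Y_c$ is a presentation of $X_c$,
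whose vectors are the projections of the $b_g$ along $b_c$. It is arboreal by
the inductive hypothesis. Write $\delta_c$ for its function $\delta$. Taking
residues along $\{y_c=0\}$ in (\ref{rank}) gives
\begin{equation}\label{delta}
\delta(F)=\delta_c(F\setminus\{c\})\qquad\text{for every face }F\ni c .
\end{equation}

\smallskip
\emph{Step 1: the divisorial vectors.} Let $w$ be divisorial, with support $S$.
For $c\in S$, the restriction of $w$ to $S\setminus\{c\}$ is a multiple of a
divisorial vector of $Y_c$, by (\ref{delta}). So $w$ is constant on
$S\setminus\{c\}$, and this set meets each block at most once. Since $|S|\geq3$,
we conclude that $w=\one_S$ and that $S$ meets each block at most once.

\smallskip
\emph{Step 2: nodes restrict to nodes.} We claim that, if $S$ is a node and
$S\cup\{c\}$ is a face, then $S\setminus\{c\}$ is a node of $Y_c$. For $c\in S$
this was shown in Step~1. For $c\notin S$, choose $g\in S$. Then
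$S\setminus\{g\}$ is a node of $Y_g$. By (\ref{delta}) and Lemma~\ref{nojump},
applied to $Y_g$,
\[
\delta_c(S)=\delta(S\cup\{c\})=\delta_g\big((S\setminus\{g\})\cup\{c\}\big)=1 .
\]
Hence $\one_S$ is divisorial for $Y_c$.

\smallskip
\emph{Step 3: the nodes are disjoint.} Suppose that two distinct nodes $S,S'$
contain $c$. By Step~2, $S\setminus\{c\}$ and $S'\setminus\{c\}$ are distinct
nodes of $Y_c$. They are therefore disjoint, and at most one block meets both.
As $|S|\geq3$, there is an element $g\in S\setminus\{c\}$ whose block does not
meet $S'$. Then $S'\cup\{g\}$ is a face. So $S\setminus\{g\}$ and $S'$ are
distinct nodes of $Y_g$, and both contain $c$. This is impossible.

\smallskip
\emph{Step 4: the incidence graph is a forest.} Otherwise, choose a shortest
cycle and let $S_1,\dots,S_\ell$, $\ell\geq2$, be its nodes. Suppose that an
element $c$ of one of these nodes lies in a block which meets none of the
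others. That block is not on the cycle, and every $S_j\cup\{c\}$ is a face. By
Step~2 the cycle persists in the incidence graph of $Y_c$, a contradiction. Thus
every block which meets one of the $S_j$ meets at least two of them.

The node $S_1$ meets a block other than its two neighbors on the cycle, and this
block meets a second node $S_j$. If $\ell\geq3$, this produces a shorter cycle.
Hence $\ell=2$, and $S_1$ and $S_2$ meet the same blocks. In each of those
blocks, with elements $c_1\in S_1$ and $c_2\in S_2$, choose nonzero coordinates
with sum zero such that $y_{c_1}+2y_{c_2}=0$. Choosing the remaining coordinates
arbitrarily, we get a point $y\in Y$ for which $\one_{S_1}+2\cdot\one_{S_2}$ is
a nonzero element of $R_y$. This contradicts Proposition~\ref{open}.
\end{proof}

\section{Varieties of Maximum Likelihood Degree One}

In this section we use Theorem~\ref{arboreal} to obtain the classification. We
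first construct a hyperplane arrangement from the combinatorial data of an
irreducible presentation.

\begin{defn}
A \emph{block forest} $\Gamma$ consists of a finite set $I$, a partition of $I$
into blocks $I_1,\dots,I_s$, and a family of pairwise disjoint subsets of $I$
called nodes. We require that all blocks and nodes have at least three elements,
that each node meet each block at most once, and that the incidence graph be a
forest. The \emph{dimension} of $\Gamma$ is $\sum(|I_i|-2)$. An element of $I$
is \emph{free} if it belongs to no node.
\end{defn}

If the incidence graph is connected, set
\[
L_\Gamma=\Big\{x\in\C^I:\ \sum_{c\in I_i}x_c=0\text{ for all }i,\quad
x\text{ is constant on each node}\Big\},
\]
\[
X_\Gamma=\{[x]\in\PP(L_\Gamma):\ x_c\neq0\text{ for every free }c\}.
\]
In general, $X_\Gamma$ is the product of the varieties attached to the connected
components.

\begin{prop}\label{model}
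The variety $X_\Gamma$ is the complement of an essential hyperplane arrangement,
and $e(X_\Gamma)=1$. It has an irreducible presentation whose blocks and nodes
are those of $\Gamma$. Moreover, $\Gamma$ is determined by the isomorphism class
of $X_\Gamma$.
\end{prop}

\begin{proof}
Assume first that $\Gamma$ is connected. Let $x\in L_\Gamma$ have all its free
coordinates zero. The nodes on which $x\neq0$, together with the blocks they
meet, form a subgraph in which every vertex has degree at least two. This
subgraph must be empty, so $x=0$ and the arrangement is essential.

Rescaling the blocks one at a time along the tree identifies
$Y=\prod\Pi(I_i)$ with the subset of $\PP(L_\Gamma)$ where no coordinate
vanishes. If $c\neq c'$ do not lie in a common node, then $x_c/x_{c'}$ is a
nonconstant monomial on $Y$, read off from the path between them. So the
hyperplanes attached to the nodes and to the free elements are all distinct.
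Hence $X_\Gamma\setminus Y$ has one component for each node $S$, and its
divisorial vector is $\one_S$. These statements pass to products, and we now let
$\Gamma$ be arbitrary.

The full lattice of units is the lattice of $a\in\Z^I$ having sum zero on every
block and on every node, and $b_c$ is the $c$-th coordinate function. Regard the
elements of $I$ as the edges of the incidence graph, with the free elements as
half-edges. Each $c$ lies on a path joining two half-edges. Alternating signs
along this path define a vector $a$ in the lattice with $a_c\neq0$. Thus
$b_c\neq0$, and for general $u$ the equations (\ref{crit}) have exactly one
solution $y\in Y$. By Theorem~\ref{degree}, $e(X_\Gamma)=1$. No node has two
elements, so the presentation is irreducible by Theorem~\ref{lines} and
Lemma~\ref{fuse}.

It remains to recover $\Gamma$. The set $\{b_c\}=B$ is determined by $X_\Gamma$
through (\ref{horn}). For $y\in Y$, the space $\KK_y$ consists of the vectors
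$(\lambda_iy_c)_{c\in I_i,\,1\le i\le s}$ with sum zero on every node. Given
$i\neq j$, it contains a vector with $\lambda_i=0$ and $\lambda_j\neq0$. To find
one, start from $I_j$ and move outward in the forest. At each new node meeting a
chosen block, choose one further block which does not lie on the path to $I_i$
and is not $I_i$ itself. This is possible because nodes have at least three
elements. Solve successively for the scalars of the chosen blocks, and set the
others equal to zero.

It follows that two vectors of $B$ lie in the same block if and only if they are
proportional on a general fiber of $\KK$. So the blocks are determined by
$X_\Gamma$. They determine the rational functions
$y_b/y_{b'}=\langle u,b\rangle/\langle u,b'\rangle$ on $X_\Gamma$, for $b,b'$ in
a common block, hence the open set $Y$, and hence the nodes.
\end{proof}

\begin{thm}\label{main}
Let $X$ be a smooth variety of dimension $d\geq1$. The following are equivalent:
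\begin{enumerate}
\item $X$ is sch\"on and has ML degree one;
\item $X\cong X_\Gamma$ for a block forest $\Gamma$ of dimension $d$;
\item $X$ is isomorphic to the complement of an essential hyperplane arrangement
in $\PP^d$ whose matroid is that of a series-parallel network.
\end{enumerate}
The block forest in (2) is unique up to isomorphism.
\end{thm}

\begin{proof}
Assume (1). By Theorem~\ref{exist}, $X$ has a presentation. By
Theorem~\ref{lines} and Lemma~\ref{fuse}, a presentation $Y$ with the fewest
blocks is irreducible. By Theorem~\ref{arboreal}, its blocks and nodes form a
block forest $\Gamma$. Both $X$ and $X_\Gamma$ are smooth affine varieties
containing $Y$ as a dense open set. By Lemma~\ref{divisors} and
Proposition~\ref{model}, both have coordinate ring
\[
\{f\in\OO(Y):\ \nu_{\one_S}(f)\geq0\ \text{ for every node }S\}.
\]
This proves (2). The uniqueness of $\Gamma$ is part of
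Proposition~\ref{model}.

The complement of an essential projective arrangement is sch\"on \cite{Tev}, and
its signed Euler characteristic is the beta invariant of its matroid (see
\cite{OT}). By Brylawski's theorem \cite{Bry}, a matroid with at least two
elements has beta invariant one if and only if it is the matroid of a
series-parallel network. Together with Proposition~\ref{model}, this shows that
(2) implies (3) and that (3) implies (1).
\end{proof}

The hypothesis can also be stated without reference to units.

\begin{cor}\label{gg}
Let $\bar X$ be a smooth projective variety of dimension $d\geq1$, and let $D$
be a divisor with simple normal crossings. If $\Omega^1_{\bar X}(\log D)$ is
globally generated and has top Chern number one, then
$\bar X\setminus D\cong X_\Gamma$ for a unique block forest $\Gamma$.
\end{cor}

\begin{proof}
Let $V$ be the space of global logarithmic one-forms. As in
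Theorem~\ref{degree}, the kernel bundle of
$V\otimes\OO\to\Omega^1_{\bar X}(\log D)$ maps birationally onto $V$. Hence
$\bar X$ is unirational. It therefore has no holomorphic one-forms, and its
Picard group embeds in $H^2(\bar X,\Z)$. The residue divisor of a form in $V$
has class zero in $H^2(\bar X,\C)$, so it is a complex linear combination of
principal divisors supported on $D$. Thus $V$ is spanned by logarithmic
differentials of units, and Theorem~\ref{main} applies.
\end{proof}

To illustrate the classification we list the sch\"on varieties of ML degree one
and dimension at most four. Let $\Pi_k$ be the pair of pants of dimension $k$,
and let $X(k_1,\dots,k_t)$ be the variety $X_\Gamma$ for a single node joining
blocks of sizes $k_1+2,\dots,k_t+2$. A block forest with two nodes has at least
five blocks, so the list is as follows.

\begin{description}
\item[Dimension 1:] $\Pi_1$.
\item[Dimension 2:] $\Pi_2$; $\Pi_1^2$.
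\item[Dimension 3:] $\Pi_3$; $\Pi_2\times\Pi_1$; $\Pi_1^3$; $X(1,1,1)$.
\item[Dimension 4:] $\Pi_4$; $\Pi_3\times\Pi_1$; $\Pi_2^2$;
$\Pi_2\times\Pi_1^2$; $\Pi_1^4$; $X(1,1,1)\times\Pi_1$; $X(2,1,1)$;
$X(1,1,1,1)$.
\end{description}

The first variety which is not a product of pairs of pants is $X(1,1,1)$. It is
the complement of the graphic arrangement of the complete bipartite graph
$K_{2,3}$.

\medskip

\noindent\textbf{Example.} Smoothness alone is not sufficient in
Theorem~\ref{main}. Let
\[
X=\{(x,y)\in(\C^*)^2:\ f(x,y)\neq0\},\qquad f=1+x^2+y^2-2x-2y-2xy .
\]
The curve $f=0$ in the torus is parametrized isomorphically by
$(t^2,(1-t)^2)$, $t\neq0,1$. So $\chi(X)=1$, and $X$ is a smooth very affine
surface of ML degree one. Its lattice of units has basis $x,y,f$. The lattice of
units of $\Pi_1^2$ has rank four, so $X\not\cong\Pi_1^2$. In the torus of its
full lattice of units, $X$ is a hypersurface whose equation has seven terms,
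while the equation of $\Pi_2$ has four. Hence $X\not\cong\Pi_2$. By
Theorem~\ref{main}, $X$ is not sch\"on, and in particular it is not the
complement of an arrangement.

\end{document}
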